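# Short Proofs for Drawing Non-planar Graphs with Crossing-free Subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit a question of Angelini et al.: *when can a graph $G$ be drawn with straight edges so that no edge of a given spanning subgraph $S$ is crossed?* They proved that this is always possible if $S$ is a caterpillar or a BFS-tree, and they gave a characterization and a polynomial-time test for triconnected $S$. We give simpler proofs of these theorems, with the same or better bounds. Both tree theorems follow from one formula for the coordinates and a parity check. The test for triconnected subgraphs reduces to two scans from each vertex of a face.

## 1 Introduction

When crossings cannot be avoided in a drawing, one can still try to keep them away from the edges that matter most. Angelini, Binucci, Da Lozzo, Didimo, Grilli, Montecchiani, Patrignani, and Tollis [1] formalized this goal as follows: *for a graph $G$ and a planar subgraph $S$, find a straight-line drawing of $G$ in which all crossings are between edges outside $S$.* Schaefer [7] solved in polynomial time the variant in which edges may bend freely. Nagamochi [5] studied the variant in which a topological drawing is prescribed and has to be straightened.

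The paper [1] does not single out one main theorem. Its central straight-line results concern caterpillars (Theorem 2), BFS-trees (Theorem 3), and triconnected subgraphs (Theorems 4 and 5). We are not aware of other proofs of these results, and we reprove all of them. Namely:

**(i)** For caterpillars and BFS-trees, [1] uses two different constructions with dummy vertices and circular arcs. The first needs a trigonometric estimate and a case analysis, and the second an induction on the levels. We replace both by one explicit formula (Section 3.1). The area bound for caterpillars drops from $O(n^2)$ to $O(n)$, and we also obtain a drawing on a polynomial grid. The theorem on BFS-trees extends to all rooted spanning trees without back edges.

**(ii)** For triconnected subgraphs, the test in [1] maintains an outerplane graph whose faces are split and merged. Its correctness rests on two inductions, and it also uses a data structure for distance queries. We obtain the same running time by observing that, once the middle vertex of the required triple is fixed, the other two can be chosen independently (Section 3.2). The underlying characterization already has a short proof in [1], which we include with some added detail.

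We do not revisit the short proof for spiders, the counterexamples, or the polyline drawings of [1].

Our point sets are *chains* in the sense of Rutschmann and Wettstein [6]: every segment passes above, or below, all the points between its ends. They build chains by convex and concave sums, and Lemma 1 can be read as explicit coordinates for such sums. The use of rapidly growing coordinates to control orientations is classical [3]. Frati, Hoffmann, and Tóth [4] combined it with tree traversals for a different drawing problem. Our contribution is the application to crossing-free subgraphs, and our proofs use no result of these three papers.

Section 2 fixes the terminology, and Section 4 lists open problems.

## 2 Preliminaries and Definitions

Throughout, $G(V,E)$ is a simple graph with $n$ vertices and $m$ edges, and $S(V,W)$ is a spanning subgraph of $G$. In a *straight-line drawing*, vertices are distinct points and edges are segments containing no vertex other than their ends. Such a drawing of $G$ is a *compatible drawing* of $\langle G,S\rangle$ if every edge of $S$ meets other edges only at common end-vertices.

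We measure area and time as in [1]. The *area* of a drawing is that of its bounding box, subject to the *resolution rule* that any two vertices are at distance at least one. A *grid drawing* has integer coordinates. Running times refer to the real RAM, of which we use only arithmetic and comparisons.

A *caterpillar* is a tree consisting of a nonempty path, the *spine*, and of leaves attached to spine vertices. A rooted spanning tree $S$ is a *BFS-tree* if the ends of every edge of $G$ differ in depth by at most one. A *back edge* is an edge of $E\setminus W$ joining a vertex to one of its ancestors. The ends of a back edge differ in depth by at least two, so a BFS-tree has no back edges. A *preorder* of a rooted tree lists the root and then, recursively, the subtrees of its children one after another.

We use the following standard facts about a triconnected planar graph. Its embedding is unique up to a flip and can be computed in linear time. Its faces are bounded by induced cycles, and two non-adjacent vertices share at most one face. The only other tool, also used in [1], is the following.

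**Theorem A (Bárány and Rote [2, Theorem 1(ii)]).** *A triconnected plane graph with $n$ vertices and a given external face has a planar straight-line drawing on an $O(n^2)\times O(n^2)$ grid in which every face is bounded by a strictly convex polygon. The drawing can be computed in linear time.*

## 3 Straight-line Drawings

### 3.1 Spanning Trees

The idea is to place the vertices in preorder along an $x$-monotone polygonal line, with the edges of $S$ below the line and all other edges above it. The line turns at each integer abscissa. An integer label determines the direction and the strength of each turn, and the strongest turn between the ends of an edge decides on which side the edge runs.

**Lemma 1.** *Let $\lambda(1),\dots,\lambda(N)$ be non-negative integers. Define*

$$y(x)=\sum_{j=1}^{N}(-N^3)^{\lambda(j)}\max\{0,\,x-j\}\qquad\text{and}\qquad p_x=(x,y(x)).$$

*Let $1\le a<w<b\le N$ be integers, and let $\mu=\max\{\lambda(j): a<j<b\}$. Then $p_w$ lies strictly above the segment $p_ap_b$ if $\mu$ is odd, and strictly below it if $\mu$ is even.*

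*Proof.* For a function $g$, let
$$D(g)=(b-w)\,g(a)+(w-a)\,g(b)-(b-a)\,g(w).$$
The point $p_w$ is strictly below the segment if $D(y)>0$, and strictly above it if $D(y)<0$. For $g_j(x)=\max\{0,x-j\}$, substitution gives

$$D(g_j)=\begin{cases}(j-a)(b-w)&\text{if } a<j\le w,\\ (w-a)(b-j)&\text{if } w\le j<b,\\ 0&\text{otherwise.}\end{cases}$$

Hence $D(y)=\sum_{a<j<b}(-N^3)^{\lambda(j)}D(g_j)$, where each $D(g_j)$ is between $1$ and $N^2$. The terms with $\lambda(j)=\mu$ all have sign $(-1)^\mu$ and absolute value at least $N^{3\mu}$. There are fewer than $N$ other terms, each of absolute value at most $N^{3\mu-1}$. So $D(y)$ has sign $(-1)^\mu$. ∎

Let $S$ be a rooted spanning tree with a preorder $v_1,\dots,v_n$. Set $x(v_i)=2i$ and $N=2n+1$. A *labeling* assigns a non-negative integer $\lambda(j)$ to each $j\in\{1,\dots,N\}$. The *peak* of an edge $(u,v)$ is the largest label of an integer strictly between $x(u)$ and $x(v)$. A labeling is *good* if the edges of $S$ have odd peaks and all other edges of $G$ have even peaks.

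**Lemma 2.** *Given a good labeling with largest label $L$, placing each vertex $v$ at $p_{x(v)}$ yields a compatible grid drawing of $\langle G,S\rangle$ with width less than $N$ and height at most $2N^{3L+2}$. Scaling it vertically yields a compatible drawing that obeys the resolution rule and fits in a $2n\times 2$ box. Both drawings can be computed in $O(n+m+L)$ time.*

*Proof.* **Correctness.** Call the projection of an edge on the $x$-axis its *range*. By Lemma 1:

> $(*)$ If $x(v)$ is interior to the range of an edge $e$, then $v$ is strictly above $e$ when $e\in W$, and strictly below $e$ when $e\notin W$.

In particular, no edge passes through a vertex. Let $e\in W$ and let $e'$ be any other edge. If their ranges share at most one point, they can meet only at a common end-vertex. So assume that the ranges intersect in an interval $I$ of positive length.

If $e'\in W$, the two ranges are nested. Indeed, the vertices between a vertex and one of its children form the subtrees of the earlier children, so every tree edge incident to them stays within the range of that parent–child edge. In this case we name the edges so that $e'$ has the smaller range.

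Each end of $I$ is the abscissa of an end-vertex $v$ of $e$ or of $e'$. If $v$ belongs only to $e'$, then $v$ is strictly above $e$ by $(*)$. If $v$ belongs only to $e$, then $e'\notin W$ by our naming, and $v$ is strictly below $e'$ by $(*)$. Thus, at each end of $I$, either the edges share an end-vertex or $e'$ is strictly above $e$. They cannot share both end-vertices. Since they are segments, $e'$ is strictly above $e$ throughout $I$, except at a common end-vertex.

**Time and area requirement.** We have $y(1)=0$ and $y(x+1)-y(x)=\sum_{j\le x}(-N^3)^{\lambda(j)}$. So a table of powers and two rounds of prefix sums give all the coordinates. They are integers, and $|y(x)|\le N^{3L+2}$. Dividing all ordinates by $N^{3L+2}$ preserves compatibility and moves them into $[-1,1]$. The resolution rule still holds, because the abscissae are distinct integers. ∎

It remains to find good labelings. For caterpillars, three labels suffice.

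**Algorithm CATERPILLAR-LABELS.** Root $S$ at an end of the spine. Use the preorder in which each spine vertex is followed by its leaves and then by the next spine vertex. For each spine vertex $u$, set $\lambda(x(u))=2$ and $\lambda(x(u)+1)=1$. All other labels are $0$.

**Theorem 1.** *If $S$ is a spanning caterpillar of $G$, then $\langle G,S\rangle$ has a compatible drawing of $O(n)$ area, and one on an $O(n)\times O(n^8)$ grid. Both can be computed in $O(n+m)$ time.*

*Proof.* **Correctness.** Let $(u,v)$ be an edge of $G$ with $u$ before $v$. If a spine vertex lies strictly between them, then the edge is not in $S$ and its peak is $2$. Suppose that no spine vertex does. If $u$ is on the spine, then $v$ is a leaf of $u$ or the next spine vertex, so the edge is in $S$, and its peak is $1$. Otherwise, the only neighbor of $u$ in $S$ precedes $u$, so the edge is not in $S$, and its peak is $0$. Hence the labeling is good.

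**Time and area requirement.** The labeling takes $O(n)$ time. Apply Lemma 2 with $L=2$. ∎

For BFS-trees, we give larger labels to vertices closer to the root, and odd labels to first children.

**Algorithm DEPTH-LABELS.** Let $d$ be the depth of $S$, and take any preorder. For each vertex $v$ other than the root, set

$$\lambda(x(v)-1)=\begin{cases}2(d-\operatorname{depth}(v))+1&\text{if $v$ is the first child of its parent,}\\ 2(d-\operatorname{depth}(v))&\text{otherwise,}\end{cases}$$

and call this number the *label of $v$*. All other labels are $0$.

**Theorem 2.** *Let $S$ be a BFS-tree of $G$ or, more generally, a rooted spanning tree without back edges, and let $d$ be its depth. Then $\langle G,S\rangle$ has a compatible drawing of $O(n)$ area, and one on an $O(n)\times n^{O(d)}$ grid. Both can be computed in $O(n+m)$ time.*

*Proof.* **Correctness.** Let $(v_i,v_j)$ be an edge of $G$ with $i<j$. Its peak is the largest label of a vertex in $X=\{v_{i+1},\dots,v_j\}$. Let $z$ be the lowest common ancestor of $v_i$ and $v_j$. The subtree of $z$ is an interval of the preorder starting at $z$, so $X$ consists of proper descendants of $z$. Moreover, $X$ contains the child of $z$ whose subtree contains $v_j$, because $v_i$ is either $z$ or a vertex in the subtree of an earlier child.

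Deeper vertices have strictly smaller labels, so the peak is the label of a child of $z$. The first child has an odd label, which exceeds the even label of its siblings. Hence the peak is odd exactly when $X$ contains the first child of $z$. That child immediately follows $z$ in the preorder, so this happens exactly when $v_i=z$. As there are no back edges, $v_i=z$ holds exactly when the edge is in $S$. Hence the labeling is good.

**Time and area requirement.** The labeling takes $O(n)$ time. Apply Lemma 2 with $L\le 2d<2n$. ∎

The $O(n)$ area bounds are possible because the resolution rule of [1] constrains only distances between vertices. The grid bounds measure the numerical precision needed, which in Theorem 2 is exponential in the depth.

### 3.2 Spanning Triconnected Subgraphs

Now let $S$ be planar and triconnected. For a face $f$ of $S$, let $E_f$ be the set of edges of $E\setminus W$ with both ends on $f$. We call them the *chords* of $f$. Two pairs of vertices of $f$ *alternate* if the four vertices are distinct and the pairs interleave around $f$. A pair is *free* if it alternates with no chord. Three vertices of $f$ form a *free triple* if each of their three pairs is free.

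The next statement is Theorem 4 of [1], and the proof follows the one given there.

**Theorem 3.** *Let $S$ be a planar triconnected spanning subgraph of $G$. Then $\langle G,S\rangle$ has a compatible drawing if and only if:*

1. *every edge of $E\setminus W$ is a chord of some face of $S$; and*
2. *some face of $S$ has a free triple.*

*Proof.* Suppose that both conditions hold, and take a free triple on a face $f$. Insert into $f$ those sides of the triangle on this triple that are not already edges of $S$. We obtain a triconnected plane graph $S^*$ in which the triangle bounds a face $t$. The triple splits the boundary of $f$ into three closed arcs, and every chord of $f$ has both ends on one of them. Hence each edge of $E\setminus W$ is either a side of $t$ or a diagonal of another face of $S^*$.

Draw $S^*$ by Theorem A with $t$ as the external face. The diagonals of a strictly convex polygon run in its interior. So adding the remaining edges of $G$, and erasing the sides of $t$ that are not in $G$, gives a compatible drawing.

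Conversely, in a compatible drawing $S$ is planar and each other edge runs inside a face of $S$. This gives Condition 1. Take three corners of the convex hull of the drawing. They lie on the external face $f$ of $S$. Suppose that two of them, $u$ and $v$, alternate with a chord $e$ of $f$. The ends of $e$ are non-adjacent in $S$, so they share no other face, and $e$ runs inside $f$. A curve joining $u$ to $v$ outside the convex hull also runs inside $f$, and it avoids $e$. This is impossible, since two curves in $f$ with alternating ends must meet. So the three corners form a free triple. ∎

We turn to testing Condition 2. Number the vertices of a face $f$ as $1,\dots,k$ along its boundary. Let $\operatorname{lo}(v)$ and $\operatorname{hi}(v)$ be the smallest and the largest among $v$ and the vertices joined to $v$ by a chord of $f$. By definition, for $a<c$,

$$\{a,c\}\text{ is free}\iff a\le \operatorname{lo}(v)\ \text{ and }\ \operatorname{hi}(v)\le c\quad\text{for all } v \text{ with } a<v<c. \tag{1}$$

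**Lemma 3.** *Vertices $a<b<c$ form a free triple if and only if both of the following hold:*

- **(L)** *$\{a,b\}$ is free and $a\le\operatorname{lo}(b)$;*
- **(R)** *$\{b,c\}$ is free and $\operatorname{hi}(b)\le c$.*

*Proof.* Both sides require $\{a,b\}$ and $\{b,c\}$ to be free. When they are, the inequalities in (1) hold for every $v\ne b$ between $a$ and $c$. So $\{a,c\}$ is free exactly when they also hold for $v=b$. ∎

Since (L) does not involve $c$ and (R) does not involve $a$, we can search for these two vertices separately.

**Algorithm FREE-TRIPLE.** If some vertex of $f$ is incident to no chord of $f$, return it together with its two neighbors on $f$. Otherwise, do the following for each $b$. Scan $c=b+1,\dots,k$, keeping the minimum of $\operatorname{lo}$ and the maximum of $\operatorname{hi}$ over the vertices strictly between $b$ and $c$. By (1), this tests (R) in constant time for each $c$. Symmetrically, scan $a=b-1,\dots,1$ to test (L). If both scans succeed, return $a,b,c$. If this happens for no $b$, report that $f$ has no free triple.

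In the next theorem we assume $E\ne W$, since otherwise Theorem A already provides the drawing.

**Theorem 4.** *Let $S$ be a planar triconnected spanning subgraph of $G$. In $O(|V|\cdot|E\setminus W|)$ time one can decide whether $\langle G,S\rangle$ has a compatible drawing and, if so, compute one on an $O(|V|^2)\times O(|V|^2)$ grid.*

*Proof.* Embed $S$. For each face $f$, mark its vertices and go through $E\setminus W$ to compute $E_f$, $\operatorname{lo}$, and $\operatorname{hi}$. Then run FREE-TRIPLE on $f$. Accept if every edge of $E\setminus W$ belongs to some $E_f$ and some face has a free triple. In that case, draw $G$ as in the proof of Theorem 3.

**Correctness.** A vertex incident to no chord forms a free triple with its two neighbors, because a chord alternating with one of the three pairs would have to end at that vertex. In the remaining case FREE-TRIPLE is correct by Lemma 3. So the algorithm tests exactly the conditions of Theorem 3.

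**Time and area requirement.** On a face with $k$ vertices, the preparation takes $O(k+|E\setminus W|)$ time and the scans take $O(k^2)$ time. The scans are run only if every vertex of the face is incident to a chord, and then $k\le 2|E\setminus W|$. Thus each face costs $O(k\cdot|E\setminus W|)$ time. The face sizes sum to $2|W|=O(|V|)$, which gives the claimed bound. The grid size and the time to draw $S^*$ follow from Theorem A. ∎

## 4 Conclusions and Open Problems

For spanning caterpillars and BFS-trees, all the geometry is contained in Lemmas 1 and 2, and each family needs only a labeling with the right parities. For triconnected subgraphs, the test rests on the independence of the two conditions in Lemma 3.

The grid in Theorem 2 has polynomial size when the depth is bounded. This suggests the following question.

**Open Problem 1.** *Does $\langle G,S\rangle$ have a compatible drawing on a grid of polynomial size whenever $S$ is a BFS-tree of $G$?*

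The hypothesis on back edges cannot simply be dropped, since some spanning trees of complete graphs have no compatible drawing [1]. To our knowledge, the following question from [1] remains open.

**Open Problem 2.** *How hard is it to recognize the pairs $\langle G,S\rangle$ with a compatible drawing when $S$ is an arbitrary spanning tree?*

## References

1. P. Angelini, C. Binucci, G. Da Lozzo, W. Didimo, L. Grilli, F. Montecchiani, M. Patrignani, I. G. Tollis. Algorithms and bounds for drawing non-planar graphs with crossing-free subgraphs. *Computational Geometry* 50 (2015), 34–48. Theorem numbers refer to arXiv:1308.6706.
2. I. Bárány, G. Rote. Strictly convex drawings of planar graphs. *Documenta Mathematica* 11 (2006), 369–391. arXiv:cs/0507030.
3. P. Erdős, G. Szekeres. A combinatorial problem in geometry. *Compositio Mathematica* 2 (1935), 463–470.
4. F. Frati, M. Hoffmann, C. D. Tóth. Universal geometric graphs. arXiv:2006.11262.
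5. H. Nagamochi. Straight-line drawability of embedded graphs. Technical report, Kyoto University, 2013.
6. D. Rutschmann, M. Wettstein. Chains, Koch chains, and point sets with many triangulations. *Journal of the ACM* 70 (2023). arXiv:2203.07584.
7. M. Schaefer. Picking planar edges; or, drawing a graph with a planar subgraph. *Proc. Graph Drawing 2014*. arXiv:1311.6839.
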